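# A stretched-exponential adiabatic theorem for gapped lattice fermions, with optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattice fermions in infinite volume with a gapped ground state. The system is driven at rate $\eta$ and perturbed with strength $\varepsilon$ by an interaction and a Lipschitz potential, which may close the gap. For finite-range interactions with Gevrey-2 time dependence, we construct super-adiabatic states that follow the dynamics up to an error $\exp(-(\varepsilon+\eta)^{-a})$, for every $a<1/2$ and in every dimension. We prove that the threshold $1/2$ is optimal in every dimension $d\ge2$.

## 1. Introduction and results

### Previous results

Consider the dynamics on $\mathbb Z^d$ generated by $\eta^{-1}H^\varepsilon(t)$, where
$$H^\varepsilon(t)=H_0(t)+\varepsilon\big(H_1(t)+V_{v(t)}\big)$$
and $H_0(t)$ is gapped. Building on [5–7], Henheik and Teufel [1] constructed super-adiabatic non-equilibrium almost-stationary states (NEASS) in infinite volume. These follow the dynamics up to an error $C_m(\varepsilon^{m+1}+\eta^{m+1})\eta^{-d-1}$ for every $m$, with no control on $C_m$. The gap hypothesis was weakened to a bulk gap in [2]. Becker, Teufel and Wesle [3] then removed uniqueness of the ground state and allowed super-polynomial decay. In all these results the error is only known to be smaller than any power.

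To my knowledge, the best results beyond all orders for general gapped extended systems are the following.

* For time-independent spin Hamiltonians without a Lipschitz potential, Yin and Lucas [8] proved a lifetime $\exp(\varepsilon^{-a})$ for $a<1/(2d-1)$.
* For driven systems, Bachmann, De Roeck and Fraas [4] heuristically predicted an error $\exp(-c\eta^{-1/d})$.

Longer lifetimes are known under structural assumptions on $H_0$ [9, 10]. The classical exponential adiabatic estimates [11] are not uniform in the volume.

### Setting

Let $\mathcal A$ be the even CAR algebra over $\mathbb Z^d$, with a fixed finite number of modes per site, and let $\mathcal A_X$ be its local subalgebras. We use the maximum norm on $\mathbb Z^d$, with balls $B_r(x)$. An interaction $\Phi$ assigns to each finite $X$ a self-adjoint, number-conserving $\Phi(X)\in\mathcal A_X$. We write $V_v=\sum_xv(x)\hat n_x$.

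Fix $p\ge2$. Put $\langle X\rangle=|X|$ if $v\equiv0$, and $\langle X\rangle=|X|(1+\operatorname{diam}X)$ otherwise. Let
$$\|\Phi\|_c=\sup_x\sum_{X\ni x}e^{c(\operatorname{diam}X+\langle X\rangle^{1/p})}\|\Phi(X)\|.$$
We make the following assumptions for $t\in\mathbb R$.

**(A1)** $H_0,H_1,v$ are termwise smooth, and for some $c,C>0$ and all $j\ge0$ and $t$,
$$\|\partial_t^jH_0\|_c+\|\partial_t^jH_1\|_c+\operatorname{Lip}(\partial_t^jv)\le C^{j+1}j!^{\,p}.$$

**(A2)** There are $g>0$ and states $\omega_t$ such that, for all local $A$,
$$\omega_t(A^*[H_0(t),A])\ge g\big(\omega_t(A^*A)-|\omega_t(A)|^2\big).$$

**(A3)** On each bounded time interval there is $C'$ such that $|\omega_t(A)-\omega_{t'}(A)|\le C'r^{C'}|t-t'|\,\|A\|$ for all $r\ge1$ and $A\in\mathcal A_{B_r(0)}$.

Assumptions (A2) and (A3) follow from the ground-state assumptions of [3]. They also hold in the uniform-gap setting of [1] when the finite-volume ground states are non-degenerate. Indeed, (A2) passes to the limit, and (A3) follows from the finite-volume spectral flow.

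The spatial decay in (A1) holds with $p=2$ for bounded finite-range interactions. It also holds with $p=2$ for exponentially decaying interactions with a bounded number of sites per term. For arbitrary exponentially decaying interactions it holds with $p=d+1$, or with $p=\max(2,d)$ if $v\equiv0$.

Let $\mathfrak U_{t,t_0}^{\varepsilon,\eta}$ be the thermodynamic limit of $A\mapsto U^*AU$, where $i\eta\,\partial_tU=H^\varepsilon(t)U$ and $U(t_0)=1$.

### New results

**Theorem 1.** *Assume (A1)–(A3). For $\varepsilon\in[0,1]$ and $\eta\in(0,1]$ there are automorphisms $\beta_t^{\varepsilon,\eta}$ such that the states $\Pi_t=\omega_t\circ\beta_t^{\varepsilon,\eta}$ satisfy, for every $a<1/p$,*
$$\big|\Pi_{t_0}(\mathfrak U^{\varepsilon,\eta}_{t,t_0}A)-\Pi_t(A)\big|\le C_a\,e^{-(\varepsilon+\eta)^{-a}}\Big(1+\frac{|t-t_0|}{\eta}\Big)^{d+1}|X|^2\,\|A\| \tag{1}$$
*for all $t,t_0$, all finite $X$ and all $A\in\mathcal A_X$. Moreover:*

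1. *$\beta^{\varepsilon,\eta}_t$ is the time-one flow of a quasi-local generator of strength $O(\varepsilon+\eta)$. In particular, $\|\beta^{\varepsilon,\eta}_tA-A\|\le C(\varepsilon+\eta)|X|\,\|A\|$.*
2. *It depends only on $H_0,H_1,v$ and their time derivatives at $t$.*
3. *If all these derivatives vanish at $t$, it is independent of $\eta$. If the perturbation also vanishes at $t$, it is the identity.*

For $p=2$, the static NEASS therefore has lifetime at least $\exp(\varepsilon^{-a})$ for small $\varepsilon$ and every $a<1/2$. This improves the exponent $1/(2d-1)$ for all $d\ge2$, and it allows Lipschitz potentials. Likewise, the diabatic error after a completed driving protocol is $O(\exp(-\eta^{-a}))$. For $d\ge3$ this is much smaller than the prediction in [4]. The proof applies unchanged to spin systems with $v\equiv0$.

**Theorem 2.** *Let $d\ge2$ and $a>1/2$. For a suitable number of modes per site, there exist*

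* *a time-independent bounded finite-range $H_0$ with a product ground state $\omega$ of gap at least $1/2$,*
* *a bounded on-site interaction $H_1$,*
* *numbers $\varepsilon_L\to0$ and single-site projections $A_L$ with $\omega(A_L)=0$,*

*with the following property. Evolve $\omega$ for a finite time with $H_0+f(u)H_1$, for any continuous real $f$, and then with $H_0+\varepsilon_LH_1$. Within time $\exp(\varepsilon_L^{-a})$ of the second evolution, the expectation of $A_L$ is at some moment at least $1/100$.*

*Consequently, for $p=2$ and $d\ge2$, Theorem 1 is false for every exponent larger than $1/2$. This remains so if one restricts to $\varepsilon=0$.*

Theorem 1 needs more time regularity than [1, 3] and more spatial decay than [3]. It does not treat the degenerate or excited spectral subspaces allowed in [1, 8]. We make no claim about $a=1/2$, or about optimality for $d=1$.

### Idea of the proof

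An operator of order $n$ in perturbation theory can occupy $n^d$ sites, which is the source of dimension-dependent exponents. We work instead with vectors in the GNS space. There we construct an operator $\mathcal M$ that counts the sites at which a vector differs from the ground state.

Positivity of $e^{i\vartheta\mathcal M}He^{-i\vartheta\mathcal M}$ forces $[\mathcal M,H]$ to be of size $\sqrt{\mathcal MH}$ rather than $\mathcal M$. A Combes–Thomas conjugation [18] then suppresses the region $\mathcal M\sim1/\varepsilon$, where the gap may close, by roughly $\exp(-\varepsilon^{-1/2})$. A related square root appears in the local reversibility bounds of [19].

## 2. Locality tools

In Sections 2–5 we rescale energy and time so that $g=1$. Fix $0<a<a'<1/p$ and put
$$\mu=\varepsilon+\eta,\qquad n=\lceil\mu^{-a'}\rceil .$$
It suffices to prove (1) for small $\mu$.

A quantity is *negligible* if its norm is at most $C_be^{-n^b}$ for every $b<1$. The symbol $\approx$ means equality up to a negligible error. Negligible quantities are $O(e^{-\mu^{-a}})$. They remain negligible after taking square roots, or after multiplication by $\mu^{-C}e^{n^{b_0}}$ with $b_0<1$.

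### Families

Let $\mathbb E_X$ be the standard conditional expectation onto $\mathcal A_X$, a positive unital contraction [13]. A family $F=(F_x)_{x\in\mathbb Z^d}$ is $\mathcal O(K)$ if
$$\|F_x\|\le CK,\qquad\|F_x-\mathbb E_{B_r(x)}F_x\|\le CKe^{-r^b}\quad(r\ge0).$$
Here $C$ and the *exponent* $b\in(0,1)$ are independent of $x,\varepsilon,\eta$ and of all time and path parameters. They may change from line to line.

Let $\mathcal Q$ be the algebra of operators that have such tails around $0$, with some constants. For $A\in\mathcal Q$ put $[F,A]=\sum_x[F_x,A]$, and put $[F,G]_x=[F,G_x]$. An interaction is identified with the family $\Phi_x=\sum_{X\ni x}\Phi(X)/|X|$. We use three standard facts.

**(L1)** If $F,G=\mathcal O(1)$ and $A\in\mathcal A_X$, then
$$\|[F_x,G_y]\|\le Ce^{-|x-y|^b},\qquad\|[F_x,A]\|\le C\|A\|e^{-\operatorname{dist}(x,X)^b}.$$
The families $[F,G]$, $(F_xG_x)$ and, for self-adjoint $F$, $(|F_x|)$ are $\mathcal O(1)$. These statements follow by truncating to balls. The last one also uses $\||A|-|A'|\|\le\|A^2-A'^2\|^{1/2}$.

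**(L2)** A termwise continuous self-adjoint family $F(u)=\mathcal O(1)$ generates a cocycle with $\partial_u\tau_{u',u}A=\tau_{u',u}(i[F(u),A])$ and $\tau_{u,u}=\mathrm{id}$. For $G=\mathcal O(1)$,
$$\tau_{u',u}(G)=\mathcal O\big(e^{\sqrt{|u-u'|}}\big).$$
Indeed, telescoping $F_x$ over balls gives an even interaction with stretched-exponential decay. The Lieb–Robinson bound [12, 13] bounds the tail of $\tau_{u',u}(G_x)$ at radius $r$ by $C\min(1,e^{C|u-u'|-r^b})$. This is at most $C'e^{\sqrt{|u-u'|}-r^{b/3}}$. We write $\tau_u=\tau_{0,u}$.

**(L3)** Two such cocycles satisfy Duhamel's formula
$$\tilde\tau_uA-\tau_uA=\int_0^u\tilde\tau_{u'}\big(i[\tilde F(u')-F(u'),\tau_{u',u}A]\big)\,du'.$$
Suppose $F$ depends on a parameter $s$, and each $s$-derivative is $\mathcal O((1+|u|)^C)$. Then $\partial_s\tau_uA=i[\int_0^u\tau_{u'}(\partial_sF)\,du',\tau_uA]$. By iteration, each fixed derivative of $\tau_u(G)$ is $\mathcal O(e^{C\sqrt{|u|}})$.

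### The filter

Choose $a_j$ proportional to $1/(j\log^2(j+1))$ with $2\sum_{j\ge1}a_j=1/10$. Let $w(u)$ be $\prod_j(\sin(a_ju)/a_ju)^2$, normalised to have integral one. Its Fourier transform is supported in $[-1/10,1/10]$.

Every derivative of $\sin y/y=\frac12\int_{-1}^1e^{iyq}dq$ is bounded by $\min(1,2/|y|)$. Leibniz' rule therefore gives
$$|w^{(j)}(u)|\le C_b\,10^{-j}e^{-|u|^b}\qquad(j\ge0,\ b<1). \tag{2}$$
Let $W$ be the odd function with $W(u)=\int_u^\infty w$ for $u>0$. Thus $W'=\delta_0-w$.

For a time-independent generator $H$, define, as in [14, 15],
$$\mathcal JA=\int w(u)\tau_uA\,du,\qquad\mathcal IA=\int W(u)\tau_uA\,du.$$
Both maps preserve $\mathcal O(1)$ families.

Suppose $\omega$ satisfies (A2) for $H$. In its GNS representation, the Hamiltonian is given by $HA\Omega=[H,A]\Omega$. The space $\mathcal Q\Omega$ is dense and invariant under the dynamics, hence a core. So $H\Omega=0$ and $H\ge Q:=1-|\Omega\rangle\langle\Omega|$. Integration by parts, the gap and invariance of $\omega$ give, respectively,
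$$A+i[H,\mathcal IA]=\mathcal JA,\qquad(\mathcal JA)\Omega=\omega(A)\Omega,\qquad\omega([\mathcal IA,A'])=-\omega([A,\mathcal IA']). \tag{3}$$
We call a self-adjoint family *null* if $F_x\Omega=0$ for all $x$. Then $(|F_x|)$ is null too.

### Transport along histories

A *path of histories* is a termwise smooth self-adjoint family $h_\lambda(u)=\mathcal O(1)$, $\lambda\in[0,1]$, with $\partial_\lambda h_\lambda(u)=\mathcal O(1+|u|)$. Let $\tau^\lambda_u$ be the dynamics of $h_\lambda(\cdot)$, and set
$$G_\lambda=\int W(u)\,\tau_u^\lambda\big(\partial_\lambda h_\lambda(u)\big)\,du=\mathcal O(1). \tag{4}$$
Let $\mathcal T[h]$ be the time-one automorphism generated by $\lambda\mapsto-G_\lambda$. Define $\mathcal T_n[h]$ in the same way, with the integral restricted to $|u|\le n$. For histories independent of $u$, $\mathcal T$ is the usual spectral flow.

**Lemma 3.** *Let $h,\tilde h$ be paths of histories, where $\tilde h$ need only be defined for $|u|\le n$. Let $R=n^\kappa$. Suppose $(h-\tilde h)_x$ and its $\lambda$-derivative are negligible for $|x|\le R$ and $|u|\le n$. Let $A=\mathcal O(1)$. If $\kappa$ is large enough, depending only on the exponents of these families, then*
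$$\tau_u^\lambda A_0\approx\tilde\tau_u^\lambda A_0\quad(|u|\le n),\qquad\mathcal T[h]A_0\approx\mathcal T_n[\tilde h]A_0.$$

*Proof.* Apply (L3) to $A_y$ with $|y|\le R/2$. The terms of $\tilde h-h$ with $|x|\le R$ contribute a negligible amount. By (L1) and (L2), the others contribute at most $Cne^{\sqrt n-R^b}$, which is negligible for large $\kappa$.

The same argument applies to $\partial_\lambda h_y$ in place of $A_y$. Since the tail $|u|>n$ in (4) is negligible, $G_{\lambda,y}\approx\tilde G_{\lambda,y}$ for $|y|\le R/2$. Apply (L3) once more, to the flows in $\lambda$. ∎

## 3. Construction and reduction

### Definition of the automorphisms

Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $f=H_0$, $H_1$ or $v$, set
$$f^{[t]}(\sigma)=f(t)+\sum_{j\ge1}\chi(L_0j^{p-1}\sigma)\frac{\sigma^j}{j!}f^{(j)}(t).$$
In this formula we subtract from $v$ its value at the origin. This does not change its action on number-conserving operators.

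By (A1), if $L_0$ is large, the $j$th term and each fixed derivative of it in $(t,\sigma)$ are $O(2^{-j})$. So $f^{[t]}$ and each of its derivatives are bounded in the norms of (A1).

For $|\sigma|\le\mu n$, the first $n$ cutoffs equal one, because $\mu n^p\to0$. Taylor's theorem gives
$$f^{[t]}(\sigma)\approx f(t+\sigma),\qquad\partial_\sigma f^{[t]}(\sigma)\approx\dot f(t+\sigma)\qquad(|\sigma|\le\mu n). \tag{5}$$

Let $\gamma[\phi]$ be the on-site automorphism $A\mapsto e^{iV_\phi}Ae^{-iV_\phi}$. Define
$$h^t_\lambda(u)=\gamma\Big[\varepsilon\int_0^{\lambda u}v^{[t]}(\eta u')\,du'\Big]\Big(H_0^{[t]}(\lambda\eta u)+\lambda\varepsilon H_1^{[t]}(\lambda\eta u)\Big),\qquad\beta_t^{\varepsilon,\eta}=\mathcal T[h^t].$$
For number-conserving $A\in\mathcal A_X$ we have $\|[V_\phi,A]\|\le C\operatorname{Lip}(\phi)|X|\operatorname{diam}(X)\|A\|$. Hence $\partial_\lambda h^t_\lambda=\mathcal O(\mu(1+|u|))$ and $G_\lambda=\mathcal O(\mu)$. This proves property 1. Properties 2 and 3 are immediate from the definition.

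### Removing the potential

Put $t(s)=t_0+\eta s/\mu$ and $\gamma_s=\gamma[\phi_s]$, where $\phi_s=\frac\varepsilon\mu\int_0^sv(t(s'))\,ds'$. Define
$$\mathsf H(s)=\gamma_sH_0(t(s)),\qquad\mathsf V(s)=\tfrac\varepsilon\mu\,\gamma_sH_1(t(s)).$$
Let $\mathcal U_{s',s}$ be the cocycle generated by $\mu^{-1}\mathsf H+\mathsf V$. Then $\mathfrak U^{\varepsilon,\eta}_{t(s),t_0}=\mathcal U_{0,s}\gamma_s$.

The interactions $\mathsf H,\mathsf V$ satisfy (A1) with $c/2$ in place of $c$, uniformly in $\varepsilon,\eta$. To see this when $v\not\equiv0$, fix $X\ni x_0$ and put $y=\langle X\rangle^{1/p}$. On the term indexed by $X$, $\gamma_s$ is conjugation by $e^{i\Theta(s)}$, where
$$\Theta=\sum_{x\in X}(\phi_s(x)-\phi_s(x_0))\hat n_x,\qquad\|\Theta^{(l)}\|\le y^pC^ll!^p\quad(l\ge1).$$
To compute a $j$th derivative at $s$, replace the interaction term and $\Theta(s+\cdot)-\Theta(s)$ by their Taylor polynomials of degree $j$. Apply Cauchy's estimate on the circle of radius $\rho=c'(j+y)^{1-p}$. For small $c'$, the conjugation costs at most $e^{cy/4}$, and $j!\rho^{-j}\le C^jj!^pe^{cy/4}$. Summing over $X$ proves the claim.

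From now on we write $\omega_s$ for $\omega_{t(s)}\gamma_s^{-1}$ and $\beta_s$ for $\gamma_s\beta^{\varepsilon,\eta}_{t(s)}\gamma_s^{-1}$, and we put $\Pi_s=\omega_s\beta_s$. The states $\omega_s$ satisfy (A2) and (A3) for $\mathsf H(s)$. We have $\beta_s=\mathcal T[h_s]$ with $h_s=\gamma_sh^{t(s)}$. Each derivative of $h_{s,\lambda}(u)$ in $s,\lambda$ is $\mathcal O((1+|u|)^C)$. By (5), termwise and together with the first $\lambda$-derivative,
$$h_{s,\lambda}(u)\approx\mathsf H(s+\lambda\mu u)+\lambda\mu\mathsf V(s+\lambda\mu u)\qquad(|u|\le n). \tag{6}$$
Since $\gamma_s$ preserves supports and norms, it remains to estimate $\Pi_0\mathcal U_{0,s}-\Pi_s$.

We need automorphic equivalence [16, 17]. Here is a short proof under our assumptions.

**Lemma 4.** *Let $\mathcal I_s,\mathcal J_s$ be the filters of $\mathsf H(s)$, let $K_s=\mathcal I_s\dot{\mathsf H}(s)$, and let $\alpha_s$ be generated by $-K_s$. Then $\omega_s=\omega_0\alpha_s$.*

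*Proof.* By (A3) and telescoping, $\omega_s(A)$ is locally Lipschitz for $A\in\mathcal Q$. For almost every $s$, it is differentiable for all such $A$ simultaneously. Fix such an $s$ and a self-adjoint $A$.

Put $D=\mathcal J_sA-\omega_s(A)$. By (3), the positive operators $|D|\pm D\in\mathcal Q$ have zero expectation in $\omega_s$. Their expectations are thus minimal at $s$, so $\dot\omega_s(D)=0$.

Differentiating the invariance of $\omega_s$ gives $\dot\omega_s([\mathsf H,\cdot\,])=-\omega_s([\dot{\mathsf H},\cdot\,])$. By (3),
$$\dot\omega_s(A)=-\dot\omega_s(i[\mathsf H,\mathcal I_sA])=\omega_s(i[\dot{\mathsf H},\mathcal I_sA])=-\omega_s(i[K_s,A]).$$
Thus $\omega_s(\alpha_s^{-1}A)$ is locally Lipschitz with derivative zero almost everywhere. ∎

## 4. The local estimate

**Proposition 5.** *If $A=\mathcal O(1)$, then $\Pi_s(\mathcal U_{s,s'}A_x)\approx\Pi_{s'}(A_x)$, uniformly in $x$, $s$ and $|s'-s|\le\mu$.*

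All bounds below are uniform in the base time and site, so we take both to be $0$. We work in the GNS representation of $\omega=\omega_0$ and write $H=\mathsf H(0)$. Set
$$\delta=(\mu n^p)^{1/6},\quad r_0=\delta n^{1-p},\quad\varrho=\delta^2r_0,\quad\theta=\delta^3r_0,\quad M_*=n/\theta,\quad\ell=e^{\sqrt{\log(1/\mu)}}.$$
The number $\delta$ is comparable to a positive power of $\mu$. For fixed $C,b>0$ we have $\ell^C\delta\to0$ and $e^{-\ell^b}=O(\mu^\infty)$. Since $p\ge2$,
$$\varrho^2M_*\le\delta^2,\qquad\mu M_*=\mu n/\theta=\delta^2. \tag{7}$$

Let $R=n^\kappa$ and $B=B_R(0)$, where $\kappa\ge1$ is specified in Step 7. Then fix an integer $k\geq2$ such that $R^d\delta^{3k}\le1$ for small $\mu$. Constants may depend on $\kappa$ and $k$. A family *on $B$* vanishes outside $B$, and we identify it with the sum of its terms.

### Step 1. Positivity at neighbouring times

By (3) and Lemma 4, the family
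$$D_x(s)=\alpha_s\big(\mathcal J_s\dot{\mathsf H}_x(s)\big)-\omega_s(\dot{\mathsf H}_x(s))$$
is null. Both $D$ and $\dot D$ are $\mathcal O(1)$. The Jacobi identity and (3) give
$$\partial_s\,\alpha_s([\mathsf H(s),\alpha_s^{-1}A])=[D(s),A].$$
Put $D^\pm=\varrho^{-1}\int_0^{\pm\varrho}D(s)\,ds$. The ground-state inequality for $\omega_{\pm\varrho}$, applied to $\alpha_{\pm\varrho}^{-1}A$, says that
$$H+\varrho\sum_xD_x^\pm\ge0\quad\text{as a form on }\mathcal Q\Omega. \tag{8}$$

Define
$$H'_x=H_x+\varrho\,1_{x\notin B}\,(|D_x^+|+|D_x^-|).$$
The added terms are positive and null. So $\omega$ satisfies (A2) for $H'$, and the corresponding GNS Hamiltonian obeys $H'\Omega=0$ and $H'\ge Q$. Let $\tau',\mathcal I',\mathcal J'$ refer to $H'$.

For $x\in B$ put
$$D'_x=\mathcal J'\dot{\mathsf H}_x(0)-\omega(\dot{\mathsf H}_x(0)),\qquad\Delta_x^\pm=\varrho^{-1}(D_x^\pm\mp D_x').$$
By (L3), $D'-D(0)=\mathcal O(\varrho)$ on $B$. Hence $\Delta^\pm$ are null $\mathcal O(1)$ families on $B$. From (8),
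$$H'\pm\varrho D'+\varrho^2\Delta^\pm\ge0. \tag{9}$$

### Step 2. A normal form of fixed order

This step is the usual super-adiabatic expansion [5, 7]. Consider the formal series
$$Y(s,z)=\sum_{x\in B}\big(\mathsf H_x(s)-\mathsf H_x(0)+z\mathsf V_x(s)\big),\qquad S=\sum_{1\le j+l\le k}s^jz^lS_{jl}.$$
For an operator $K$ define $\mathcal G_S(K)$ by $e^{-iS}(K-iz\partial_s)e^{iS}=\mathcal G_S(K)-iz\partial_s$. Explicitly,
$$\mathcal G_S(K)=e^{-i\operatorname{ad}S}K+z\int_0^1e^{-i\lambda\operatorname{ad}S}(\partial_sS)\,d\lambda.$$

Order the pairs $(j,l)$ first by $j+l$ and then by $l$. The coefficient of $s^jz^l$ in $\mathcal G_S(H'+Y)$ is $i[H',S_{jl}]+F_{jl}$, where $F_{jl}$ involves only earlier coefficients of $S$. Inductively, $F_{jl}$ is a self-adjoint $\mathcal O(1)$ family on $B$.

Choose $S_{jl}=\mathcal I'F_{jl}$. By (3), the coefficient becomes $E_{jl}+D_{jl}$, where $E_{jl}\in\mathbb R$ and $D_{jl}$ is a null $\mathcal O(1)$ family on $B$. In particular $D_{10}=D'$. Put $E_0(s,z)=\sum E_{jl}s^jz^l$.

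### Step 3. The counting operator

For $x\in B$ let
$$q_x=|\Delta_x^+|+|\Delta_x^-|+\sum_{j,l}|D_{jl,x}|,\qquad m_x=\int e^{-|u|}\tau'_u(q_x)\,du,\qquad\mathcal M=\sum_{x\in B}m_x.$$
The family $m$ is positive, null and $\mathcal O(1)$. Define self-adjoint operators $Z_{jlr}$ by the formal expansion
$$e^{i\vartheta\operatorname{ad}\mathcal M}\mathcal G_S(H'+Y)=H'+E_0(s,z)+\sum_{j+l+r\ge1}Z_{jlr}s^jz^l\vartheta^r.$$

**Lemma 6.** *For $1\le j+l+r\le k$,*
$$\pm Z_{jlr}\le C\delta^{-1}(\mathcal M+1). \tag{10}$$
*Moreover,*
$$\pm Z_{100},\ \pm Z_{001}\ \le\ \varrho^{-1}H'+C\varrho\,\delta^{-1}(\mathcal M+1). \tag{11}$$

*Proof.* Integration by parts gives $\pm i[H',m_x]\le m_x$.

Next choose a bounded real function $\phi$ on $[-1,1]$ with integral one and with vanishing moments of orders $1,\dots,6k-1$. Each derivative of $\tau'_u(q_x)$ is bounded, by (L1). Taylor's theorem gives
$$q_x=\int\phi(u)\,\tau'_{\sqrt\delta\,u}(q_x)\,du+O(\delta^{3k})\le C(\delta^{-1/2}m_x+R^{-d}). \tag{12}$$

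Each $Z_{jlr}$ in (10) is a constant multiple of $\sum_{x\in B}(\operatorname{ad}\mathcal M)^{r'}F_x$, with $r'\le k$ and with $F_x=D_{jl,x}$ or $F_x=i[H',m_x]$. Put
$$\tilde m_x=\sum_{y\in B\cap B_\ell(x)}m_y,\qquad P_x=C(\delta^{-1/2}\tilde m_x+R^{-d}).$$
We have shown that $\pm F_x\le P_x$. Consequently $|\langle\psi',F_x\psi\rangle|\le\|P_x^{1/2}\psi'\|\,\|P_x^{1/2}\psi\|$. The operator $\tilde m_x$ commutes with $P_x$ and has norm at most $C\ell^d$. Expanding the commutators gives
$$|\langle\psi,(\operatorname{ad}\tilde m_x)^{r'}(F_x)\psi\rangle|\le C\ell^{dk}\langle\psi,P_x\psi\rangle.$$
By (L1), replacing $\operatorname{ad}\tilde m_x$ by $\operatorname{ad}\mathcal M$ changes the operator by $O(\mu^\infty)$. Summing over $x$, and using $\ell^{d(k+1)}\le\delta^{-1/2}$, proves (10).

For $Z_{100}=D'$, the bound (11) follows from (9) and (12). For $Z_{001}$, expand the inequality $e^{\pm i\varrho\mathcal M}H'e^{\mp i\varrho\mathcal M}\ge0$ to first order. The integral remainder is at most $C\varrho^2\delta^{-1}(\mathcal M+1)$. This follows from (10) for $Z_{002}$, since the conjugations fix $\mathcal M$. ∎

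### Step 4. A local model and its complex conjugation

Define $S^\flat$ and $\mathcal M^\flat$ by applying $\mathbb E_{B_\ell(x)}$ to the term indexed by $x$. Both lie in $\mathcal A_{B_{2R}(0)}$, and $\mathcal M^\flat\ge0$.

Define $\mathsf H^\flat(s)$ and $\mathsf V^\flat(s)$ by discarding the terms with $|X|>n^p$ and taking Taylor polynomials of degree $n$ at $0$. By (A1), for real $|s|\le r_0$, this changes each $\mathsf H_x$, each $\mathsf V_x$ and their first derivatives negligibly.

Define a family $H''$ as follows.

* For $|x|\le4R$, start from $H'_x$, replace $H_x$ by $\mathsf H^\flat_x(0)$, and apply $\mathbb E_{B_\ell(x)}$ to the term added in Step 1.
* For $|x|>4R$, put $H''_x=\mathbb E_{B_{|x|/2}(x)}H'_x$. These terms commute with $S^\flat$ and $\mathcal M^\flat$.

The sum $\Xi=\sum_x(H''_x-H'_x)$ converges absolutely, and $\|\Xi\|=O(\mu^\infty)$. Its terms with $x\in B$ are negligible. The local model is
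$$\mathbf H(s,z)=H''+\sum_{x\in B}\big(\mathsf H_x^\flat(s)-\mathsf H^\flat_x(0)+z\mathsf V_x^\flat(s)\big).$$
It is a bounded perturbation of $H'$. We claim that the entire, bounded-operator-valued function
$$Z(s,z,\vartheta)=e^{i\vartheta\mathcal M^\flat}\mathcal G_{S^\flat}(\mathbf H)e^{-i\vartheta\mathcal M^\flat}-H''$$
satisfies
$$\|Z\|\le CR^d\qquad\text{for }|s|,|z|,|\vartheta|\le r_0. \tag{13}$$

To prove this, put $\Lambda=(2\ell+1)^d$. Each term of $S^\flat$ or $\vartheta\mathcal M^\flat$ has norm at most $Cr_0$ and is supported on at most $\Lambda$ sites. Each site lies in at most $\Lambda$ of these supports. A $j$-fold commutator of these operators with $A\in\mathcal A_X$ therefore has norm at most $\|A\|\prod_{l<j}C\Lambda r_0(|X|+l\Lambda)$. Summing both exponential series shows that the two conjugations increase $\|A\|$ by at most the factor
$$(1-2C\Lambda^2r_0)^{-|X|/\Lambda}\le e^{4C\Lambda r_0|X|}.$$
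This factor is bounded if $|X|\le\Lambda$. If $|X|\le n^p$, it is at most $e^{4C\Lambda\delta|X|^{1/p}}$, which is absorbed by the weight in (A1). The Taylor polynomials are bounded in that weighted norm because $r_0n^{p-1}=\delta$. Summing over $|x|\le4R$ proves (13).

Now define
$$T(s,z)=e^{iS^\flat(s,z)}e^{-\theta\mathcal M^\flat},\qquad\Gamma=(\mathcal M^\flat/M_*-1)_+,\qquad N=H'+Q\Gamma Q.$$
Then $N\Omega=0$ and $N\ge H'\ge Q$. Since $\mathcal M\Omega=0$, we have $\|\Gamma\Omega\|=O(\mu^\infty)$. Hence $\|\Gamma-Q\Gamma Q\|=O(\mu^\infty)$, and
$$\mathcal M+1\le2M_*(N+1),\qquad\|e^{-\theta\mathcal M^\flat}\Gamma\|\le e^{-n}. \tag{14}$$
The second bound uses $\theta M_*=n$.

The local operator $T$ preserves $D(H')=D(N)$. By construction,
$$(\mathbf H-iz\partial_s)T=T\,(N+E_0+\mathcal Z-\Gamma-iz\partial_s), \tag{15}$$
where $\mathcal Z=Z(s,z,-i\theta)-E_0+\Xi+\Gamma-Q\Gamma Q$.

**Lemma 7.** *For complex $|s|\le2\theta$ and $|z|\le2\mu$,*
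$$\|(N+1)^{-1/2}\mathcal Z(N+1)^{-1/2}\|\le C\delta.$$
*The operators $\mathcal Z$, $T^{-1}\partial_sT$ and $T^{-1}\partial_zT$ have norm at most $CR^d$ there.*

*Proof.* The last assertion follows from (13) and its proof.

Each Taylor coefficient of $Z$ of order at most $k$ agrees with the corresponding coefficient in Step 3 up to $O(\mu^\infty)$. Indeed, the latter is a fixed polynomial in $S_{jl}$, $\mathcal M$, their commutators with $H'$, and the coefficients of $Y$. These operators have norm $O(R^d)$, and the truncations change them by $O(\mu^\infty)$.

By (13) and Cauchy's estimate, the Taylor remainder is at most $CR^d(2\theta/r_0)^{k+1}\le C\delta^3$.

For the finitely many terms $Z_{jlr}s^jz^l(-i\theta)^r$ we use Lemma 6, (14) and (7). Their form bounds relative to $N+1$ are as follows.

* The terms linear in $s$ or $\theta$ contribute at most $C(\theta/\varrho+\theta\varrho\delta^{-1}M_*)\le C\delta$.
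* The terms containing $z$ contribute at most $C\mu\delta^{-1}M_*=C\delta$.
* All other terms contribute at most $C\theta^2\delta^{-1}M_*\le C\delta^3$. ∎

### Step 5. An approximate solution

Let $\mathcal H_\pm$ be the Hilbert spaces with norms $\|(N+1)^{\pm1/2}\cdot\|$. For polynomials $f=\sum_{j\le n}f_js^j$ put
$$|f|_\pm=\sum_j\theta^j\|(N+1)^{\pm1/2}f_j\|.$$
For scalar polynomials put $|f|=\sum_j\theta^j|f_j|$. Write $\equiv$ for equality modulo $s^{n+1}$.

On these spaces, truncated multiplication by $\mathcal Z$ has norm $O(\delta)$ from $+$ to $-$, by Lemma 7 and Cauchy's estimate. The operator $z\partial_s$ has norm at most $2\mu n/\theta=2\delta^2$. The operator $N^{-1}Q$ has norm at most $2$ from $-$ to $+$.

The contraction principle on $|\zeta|_+\le1$ therefore solves
$$E\equiv\langle\Omega,\mathcal Z(\Omega+\zeta)\rangle,\qquad\zeta\equiv-N^{-1}Q\big(\mathcal Z(\Omega+\zeta)-iz\partial_s\zeta-E\zeta\big),$$
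with $|\zeta|_++|E|\le C\delta$. The solution is holomorphic in $|z|<2\mu$. Since $\mathcal Z$ is bounded, it is holomorphic with values in $D(N)$. Put
$$\varphi=\Omega+\zeta,\qquad\mathcal L=N+\mathcal Z-E-iz\partial_s.$$
Then $\mathcal L\varphi\equiv0$. Thus $\mathcal L\varphi$ is the part of $(\mathcal Z-E)\varphi$ of degree greater than $n$, and its norm is at most $CR^d2^{-n}$ for $|s|\le\theta/2$. By Cauchy's estimate, $\mathcal L\varphi$ and its first derivatives are negligible in the region
$$|s|\le2\mu n=2\delta^2\theta,\qquad|z|\le\mu. \tag{16}$$

We also need a division property. On pairs consisting of a scalar polynomial $c$ and a polynomial $\xi'\perp\Omega$, the map $(c,\xi')\mapsto c\Omega+N\xi'$ has an inverse of norm at most $3$. The truncated map $(c,\xi')\mapsto c\varphi+\mathcal L\xi'$ differs from it by $O(\delta)$. Every Hilbert-space-valued polynomial $\xi$ can therefore be written as
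$$\xi\equiv c\varphi+\mathcal L\xi',\qquad|c|+|\xi'|_+\le4|\xi|_-, \tag{17}$$
where $\xi'$ has coefficients in $D(N)$. In the region (16), the two sides of the congruence differ in norm by at most $CR^d(2\delta^2)^n|\xi|_-$.

### Step 6. Transport follows the approximate solution

For real $(s,z)$ in (16), $e^{iS^\flat}$ is unitary and $\|T\varphi\|=1+O(\delta)$. Let $\nu_{s,z}$ be the normalised vector state of $T\varphi$.

**Lemma 8.** *Let $(s_\lambda,z_\lambda)$ be an affine path in $[-\mu,\mu]\times[0,\mu]$, and put $\tilde h_\lambda(u)=\mathbf H(s_\lambda+z_\lambda u,z_\lambda)$ for $|u|\le n$. Then, in the norm of functionals,*
$$\nu_{s_\lambda,z_\lambda}\circ\tilde\tau^\lambda_u\approx\nu_{s_\lambda+z_\lambda u,z_\lambda},\qquad\nu_{s_0,z_0}\circ\mathcal T_n[\tilde h]\approx\nu_{s_1,z_1}.$$

*Proof.* Evaluate functions of $(s,z)$ at $(s_\lambda+z_\lambda u,z_\lambda)$. Let $U(u)$ be the unitary propagator of $\tilde h_\lambda$, and put
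$$f(u)=\exp\Big(-i\int_0^u(E_0+E)\Big).$$
Since $E_0$ is real, $|f|\le e^{C\delta n}$. This factor does not affect negligibility.

Write $\{\xi\}(u)=fU^*T\xi$. By (14) and (15), for $D(N)$-valued polynomials $\xi$,
$$-i\partial_u\{\xi\}=\{\mathcal L\xi\}+O(|f|e^{-n}\|\xi\|). \tag{18}$$
Thus $\{\varphi\}(u)\approx\psi_\lambda:=\{\varphi\}(0)$. This is the first assertion.

Let $\xi$ be $T^{-1}\partial_s(T\varphi)$ or $T^{-1}\partial_z(T\varphi)$, and let $\tilde w(u)$ be $w(u)$ or $uw(u)$. We claim that
$$\int_{-n}^n\tilde w\,\{\xi\}\,du\ \text{ is negligibly close to }\ \mathbb C\psi_\lambda. \tag{19}$$
By Lemma 7 and Step 5, $\xi$ is holomorphic and bounded by $\mu^{-C}$ on $|s|\le\theta$. We may therefore replace it by its Taylor polynomial $\xi_0$ of degree $n$. Iterating (17) gives
$$\xi_j\equiv c_j\varphi+\mathcal L\xi_{j+1},\qquad|c_j|+|\xi_{j+1}|_+\le4^{j+1}\mu^{-C}.$$
Put $I_j=\int_{-n}^n\tilde w^{(j)}\{\xi_j\}\,du$. By (18) and integration by parts,
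$$I_j\approx\Big(\int_{-n}^n\tilde w^{(j)}c_j\,du\Big)\psi_\lambda+iI_{j+1}.$$
The errors, including the boundary terms, are negligible uniformly for $j<n$, because the factor $10^{-j}$ in (2) dominates $4^j$. Finally, $\|I_n\|\le\mu^{-C}e^{C\delta n}(4/10)^n$. This proves (19).

Now let $\Psi=fT\varphi$. By (15),
$$(\tilde h_\lambda-i\partial_u)\Psi=fT(\mathcal L\varphi-\Gamma\varphi).$$
The right side and its $\lambda$-derivative are negligible, by Step 5 and (14). Differentiating in $\lambda$ gives
$$i\partial_u(U^*\partial_\lambda\Psi)\approx U^*(\partial_\lambda\tilde h_\lambda)U\psi_\lambda.$$
Multiply by $W$ and integrate by parts over $[-n,n]$. With $\tilde G_\lambda$ the truncated generator (4), which here is a bounded self-adjoint operator, we obtain
$$\partial_\lambda\psi_\lambda\approx i\tilde G_\lambda\psi_\lambda+\int_{-n}^nw\,U^*\partial_\lambda\Psi\,du.$$
Moreover,
$$\partial_\lambda\Psi=(\partial_\lambda f)T\varphi+f(\dot s_\lambda+\dot z_\lambda u)\,\partial_s(T\varphi)+f\dot z_\lambda\,\partial_z(T\varphi).$$
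By $\{\varphi\}\approx\psi_\lambda$ and (19), the last integral is negligibly close to $\mathbb C\psi_\lambda$. The orthogonal projection $P_\lambda$ onto $\psi_\lambda$ thus satisfies $\partial_\lambda P_\lambda\approx i[\tilde G_\lambda,P_\lambda]$. Integrating in $\lambda$ proves the second assertion. ∎

### Step 7. Proof of Proposition 5

The exponents of the families $H',H'',\mathbf H$, and of the first derivatives of $\mathbf H$, do not depend on $\kappa$ or $k$. We can therefore choose $\kappa$ so large that all the following applications of Lemma 3 are valid.

First we identify $\nu_{0,0}$. At $(0,0)$, (15) gives $(H'+\Xi-E)T\varphi\approx0$ with $|E|\le C\delta$. For $0\le\lambda\le1$, the operator $H'+\lambda\Xi$ has a simple lowest eigenvalue $O(\mu^\infty)$ and a gap at least $1/2$. Hence $\nu_{0,0}$ is negligibly close to the ground state of $H'+\Xi$.

By the spectral flow for a bounded perturbation [15], that ground state is $\omega\circ\mathcal T[H'+\lambda\Xi]$. Compare this path with the constant path $H'$ using Lemma 3. It follows that $\nu_{0,0}\approx\omega$ on each of the observables used below.

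Now let $|s|\le\mu$. Apply Lemmas 3 and 8 to the path $(0,0)\to(0,\mu)$, using (6), and then to the evolution for the time $u=s/\mu$. This gives
$$\omega(\beta_0\mathcal U_{0,s}A_0)\approx\nu_{0,\mu}(\mathcal U_{0,s}A_0)\approx\nu_{s,\mu}(A_0).$$
Next apply them to $(0,0)\to(s,0)$ and $(s,0)\to(s,\mu)$. Since $\alpha_s=\mathcal T[\mathsf H(\lambda s)]$, this gives
$$\omega(\alpha_s\beta_sA_0)\approx\nu_{s,0}(\beta_sA_0)\approx\nu_{s,\mu}(A_0).$$
By Lemma 4, the two left sides are $\Pi_0(\mathcal U_{0,s}A_0)$ and $\Pi_s(A_0)$. ∎

## 5. Proof of Theorem 1

For long times we need an estimate on observables with arbitrarily large support. The next lemma supplies it. It is a quantitative form of the decomposition into state-preserving terms in [20, 21].

**Lemma 9.** *Let $\omega$ satisfy (A2) for $H=\mathcal O(1)$, and let $\mathcal R=\mathcal O(1)$ be self-adjoint. Suppose $\sup_x|\omega([\mathcal R,F_x])|$ is negligible for every $F=\mathcal O(1)$. Then there is a negligible $\epsilon_*$ such that*
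$$|\omega([\mathcal R,A])|\le\epsilon_*|X|\,\|A\|\qquad\text{for all finite }X\text{ and }A\in\mathcal A_X.$$

*Proof.* The null family $\bar H_x=\mathcal JH_x-\omega(H_x)$ defines the same derivation as $H$, because $\tau_u$ commutes with $[H,\cdot\,]$. Put $F_x=i[\mathcal R,\bar H_x]$. Since $\bar H_x\Omega=0$,
$$\|F_x\Omega\|^2=\omega(i[\mathcal R,F_x\bar H_x]).$$
So $F_x\Omega$ is negligible, and hence so is $(\mathcal IF_x)\Omega$.

By (3), $\omega([\mathcal J\mathcal R_x,A])=0$, and
$$\omega([\mathcal R,A])=\sum_{x,y}\omega\big([\,i[\bar H_y,\mathcal R_x],\mathcal IA]\big)=\sum_y\omega([\mathcal IF_y,A]).$$
The double sum converges absolutely by (L1). Each term of the last sum is bounded by a negligible multiple of $\|A\|$, and also by $C\|A\|e^{-\operatorname{dist}(y,X)^b}$. Take the geometric mean of these bounds and sum over $y$. ∎

Define the defect
$$\mathcal D_s(A)=\mu\,\partial_s\Pi_s(A)-\Pi_s(i[\mathsf H(s)+\mu\mathsf V(s),A]).$$
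By (L3), $\partial_s\beta_sA=i[L_s,\beta_sA]$ for a self-adjoint $L_s=\mathcal O(1)$. With Lemma 4 this gives
$$\mathcal D_s(A)=\omega_s(i[\mathcal R_s,\beta_sA]),\qquad\mathcal R_s=\mu(L_s-K_s)-\beta_s(\mathsf H+\mu\mathsf V)=\mathcal O(1).$$

Let $F=\mathcal O(1)$. By Proposition 5, the function
$$u\mapsto\Pi_{s+\mu u}(F_x)-\Pi_s(\mathcal U_{s,s+\mu u}F_x)$$
is negligible on $[-1,1]$. Its second derivative is bounded, by (L1)–(L3). By Taylor's theorem, its first derivative at zero is at most a constant times the square root of its supremum. That derivative is $\mathcal D_s(F_x)$, which is therefore negligible.

Replacing $F$ by $\beta_s^{-1}F$, we see that Lemma 9 applies to $\omega_s$ and $\mathcal R_s$, uniformly in $s$.

Let $A\in\mathcal A_X$, let $s'$ lie between $0$ and $s$, and put $u=|s|/\mu=|t-t_0|/\eta$. Write $X_r$ for the $r$-neighbourhood of $X$. The interactions $\mathsf H,\mathsf V$ decay exponentially, so the Lieb–Robinson bound gives
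$$\|(1-\mathbb E_{X_{Cu+r}})\mathcal U_{s',s}A\|\le C|X|\,\|A\|e^{-c'r}.$$

The last step in the proof of Lemma 9 also applies to $\beta_{s'}A'$ with $A'\in\mathcal A_{X'}$. Indeed, $\|[\mathcal IF_y,\beta_{s'}A']\|=\|[\beta_{s'}^{-1}\mathcal IF_y,A']\|$ obeys the same decay bound. Thus $|\mathcal D_{s'}(A')|\le\epsilon_*|X'|\,\|A'\|$, with $\epsilon_*$ negligible.

Telescope $\mathcal U_{s',s}A$ over the sets $X_{Cu+r}$, $r=0,1,\dots$, which have at most $C|X|(1+u+r)^d$ sites. We obtain
$$|\mathcal D_{s'}(\mathcal U_{s',s}A)|\le C\epsilon_*(1+u)^d|X|^2\|A\|.$$
Finally,
$$\Pi_s(A)-\Pi_0(\mathcal U_{0,s}A)=\mu^{-1}\int_0^s\mathcal D_{s'}(\mathcal U_{s',s}A)\,ds'.$$
This proves (1). ∎

## 6. Proof of Theorem 2

The notation of this section is independent of Sections 2–5. For each large $L$ we build a finite system of qubits in $\mathbb Z^2$. Its Hamiltonian is essentially the generator of a reversible Markov chain, with counters stored as unary Feynman–Kitaev clocks. We then tune its vacuum into resonance with a large bubble.

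Fix a large even integer $q$, and put $k=q^2$ and $\varepsilon=k^{-2L}$. Constants $C_k,c_k$ do not depend on $L$.

### Step 1. Geometry

Take a complete $k$-ary tree with heights $1,\dots,h_*+1$, where $h_*>L$ is chosen in Step 4. A node of height $h$ is a square $z+[0,q^h)^2$ with $z\in q^h\mathbb Z^2$. Its children are its $k$ subsquares, and its *hub* is $z+(q^{h-1},q^{h-1})$. The top node carries a single qubit at its hub, called the *switch*. The other nodes are called *lower* if $h\le L$ and *upper* otherwise.

For each such node $v$, draw a route from its parent's hub to its own hub, first horizontally and then vertically. Let $\ell_v$ be twice its length, so that $2\le\ell_v\le4q^{h+1}$.

The largest power of $q$ dividing the ordinate of the horizontal part is $q^h$. For the abscissa of the vertical part it is $q^{h-1}$. The route stays inside the parent's square. Hence each site lies on at most $2k$ routes.

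The node $v$ carries a string of $N_v$ qubits, where $N_v=k\ell_v-1$ for lower nodes and $N_v=\ell_v$ for upper nodes. Place qubit $i\le\ell_v$ at step $\lfloor i/2\rfloor$ of the route. Continue back and forth along the route, with one step per qubit. Then qubit $1$ is at the parent's hub, and all qubits $j\ell_v$ are at the hub of $v$. Each site carries at most $C_k$ qubits.

The *predecessor* of qubit $i\ge2$ is qubit $i-1$. The predecessor of qubit $1$ is qubit $\ell_{v'}$ of the parent $v'$, or the switch if $v'$ is the top node. A configuration is *legal* if every occupied qubit other than the switch has an occupied predecessor. In a legal configuration, each string is described by its number $y_v\in\{0,\dots,N_v\}$ of occupied qubits.

### Step 2. Weights and Hamiltonian

For a lower node $v$ and $0\le\sigma\le\frac12$, define a probability measure $\pi_v^\sigma$ on the configurations of its subtree recursively. The law of $y_v$ is
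$$Q_\sigma=(1-\sigma^2)\delta_0+\sigma^2\operatorname{Unif}\{1,\dots,N_v\}.$$
Given $y_v=y$, the subtrees of the children $c$ are independent with laws $\pi_c^{\sigma(y)}$, where $\sigma(y)=\lfloor y/\ell_v\rfloor/(2k)$.

At height $L$ put $\pi_v=\frac43\pi_v^{1/2}$, so that the empty configuration has weight one. For an upper node of height $h$, put $\pi_v=w_v(y_v)\prod_c\pi_c$ on legal configurations, where
$$w_v(y)=(1+\kappa_h)^{2y}\quad(y<\ell_v),\qquad w_v(\ell_v)=\kappa_h^{-2}w_v(\ell_v-1).$$
The numbers $\kappa_h\in(0,1]$ are chosen in Step 4.

Let $\mathcal K$ be the span of the legal configurations with the switch occupied. On these, let $\pi$ be the product of the weights of the top node's children, and let $Z=\sum\pi$. The configuration $\emptyset$ in which only the switch is occupied has weight one.

Define $\mathcal E\ge0$ on $\mathcal K$ by
$$\langle\sqrt\pi f,\mathcal E\sqrt\pi f\rangle=\sum_{\{y,y'\}}\min(\pi(y),\pi(y'))\,|f(y)-f(y')|^2. \tag{20}$$
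The sum runs over pairs of legal configurations that differ in one qubit other than the switch. We use the same formula on subtrees. Let $M$ count the occupied qubits other than the switch.

The operator $\mathcal E$ is local. A flip is allowed exactly when the predecessor is occupied and all successors are empty. The ratio of weights for a flip depends only on qubits at the same site. Indeed, for the first qubit of a string it depends at most on the parent's qubits $j\ell_{v'}$. For a qubit $j\ell_v$ it depends at most on the children's first qubits. For all other qubits it is constant.

Thus $\mathcal E$ extends to all configurations as a sum of positive terms, one per qubit, each of norm at most $2$ and supported in a ball of radius one. These terms preserve the set of violated predecessor constraints and annihilate the all-empty configuration.

### Step 3. The lower levels

**Lemma 10.** *For a lower node of height $h$ and any $\sigma$, the variance under $\pi_v^\sigma$ is at most $\tau_h$ times the form (20) for $\pi_v^\sigma$, where $\tau_h\le C_k(65k)^h$.*

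*Proof.* We decompose the variance by conditioning, as in [22]. Write $N=N_v$ and $\ell=\ell_v$. Let $\nu_y$ be the law of the descendants given $y_v=y$. Let $g_y$ and $V_y$ be the mean and variance of $f_y=f(y,\cdot)$ under $\nu_y$. Put
$$D_y^2=\sum\min(\nu_y,\nu_{y-1})\,|f_y-f_{y-1}|^2.$$
The values of $y$ form $k$ blocks of length $\ell$, on each of which $\nu_y$ is constant. Within a block, both $|g_y-g_{y-1}|$ and $|\sqrt{V_y}-\sqrt{V_{y-1}}|$ are at most $D_y$.

Across a block boundary, $\sigma(y)$ changes by $1/(2k)$. The squared Hellinger distance for one child is then at most $2(2k)^{-2}$. By subadditivity for products,
$$\sum(\sqrt{\nu_y}-\sqrt{\nu_{y-1}})^2\le\rho^2,\qquad\rho:=(2k)^{-1/2}\le\tfrac12.$$
Hence $m=\min(\nu_y,\nu_{y-1})$ has mass $|m|\ge\frac12$, and $\sum(\nu-m)^2/\nu\le4\rho^2$ for $\nu=\nu_y$ and $\nu=\nu_{y-1}$. Apply Cauchy–Schwarz to
$$|m|(g_y-g_{y-1})=\sum m(f_y-f_{y-1})+\sum(\nu_y-m)(f_y-g_y)-\sum(\nu_{y-1}-m)(f_{y-1}-g_{y-1}).$$
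This gives $|g_y-g_{y-1}|\le2D_y+4\rho(\sqrt{V_y}+\sqrt{V_{y-1}})$.

On each block, the maximum of $\sqrt{V_y}$ is at most its average plus the sum of the interior $D_y$. Therefore
$$\max_y|g_y-g_0|\le6\sum_yD_y+\frac{8\rho}\ell\sum_y\sqrt{V_y}.$$
Since $Q_\sigma(y)\ge\sigma^2/N$ for every $y$,
$$\operatorname{Var}_{Q_\sigma}g\le\sigma^2\max_y|g_y-g_0|^2\le72N^2\cdot\frac{\sigma^2}N\sum_yD_y^2+64k\,\mathbb E_{Q_\sigma}V.$$
The moves of $y_v$ contribute at least $\frac{\sigma^2}N\sum D_y^2$ to (20). By tensorisation of the Poincaré inequality, the other moves contribute at least $\tau_{h-1}^{-1}\mathbb E_{Q_\sigma}V$. For leaves, $V=0$.

As $\operatorname{Var}f=\operatorname{Var}g+\mathbb EV$, we may take $\tau_h=\max(72\max_vN_v^2,\,65k\tau_{h-1})$. The claim follows from $N_v^2\le16k^{h+3}$. ∎

Now let $v$ have height $L$, and take expectations in $\pi_v^{1/2}$. Its subtree has at most $M_{\max}=C_kk^L$ qubits. For a lower node, the mean of $\sigma(y)^2$ given $y\ge1$ is at least $1/32$. Counting the leaves with $y\geq1$ therefore gives
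$$\bar M:=\mathbb EM\ge\tfrac14(k/32)^{L-1}.$$
We have $\bar M|\mathbb Ef|^2\le2\mathbb E(M|f|^2)+2M_{\max}\operatorname{Var}f$, and so
$$\mathbb E|f|^2\le\frac2{\bar M}\mathbb E(M|f|^2)+\Big(1+\frac{2M_{\max}}{\bar M}\Big)\operatorname{Var}f.$$
With Lemma 10 and $\varepsilon=k^{-2L}$, we conclude that on this subtree
$$\mathcal E+\varepsilon M\ge e_L:=c_k(2080k)^{-L}. \tag{21}$$

### Step 4. The upper levels

For $h>L$ define $\kappa_h^2=ke_{h-1}$ and $e_h=\kappa_h^2/9$. Let $h_*$ be the largest height with $\kappa_h\le1$. We show inductively that $\mathcal E+\varepsilon M\ge e_h$ on a subtree of height $h\le h_*$.

Write $\kappa=\kappa_h$ and $\ell=\ell_v$. A vector $\psi$ has scalar components $\psi_<=(\psi_0,\dots,\psi_{\ell-1})$ and a vector component $\psi_\ell$. The moves of $y_v$ contribute $\|\xi\|^2$ to (20), where
$$\xi_y=\psi_y-\frac{\psi_{y+1}}{1+\kappa}\quad(y\le\ell-2),\qquad\xi_{\ell-1}=\psi_{\ell-1}-\kappa\,\psi_\ell(\text{empty}).$$
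Thus $\|\psi_<\|\le\|\xi\|+\|\psi_<\|/(1+\kappa)+\kappa\|\psi_\ell\|$. Since $\kappa\le1$, this implies
$$\kappa^2\|\psi\|^2\le9\big(\|\xi\|^2+\kappa^2\|\psi_\ell\|^2\big).$$
By induction, the children contribute at least $ke_{h-1}\|\psi_\ell\|^2=\kappa^2\|\psi_\ell\|^2$. This proves the claim. In particular,
$$\mathcal E+\varepsilon M\ge ke_{h_*}>1\quad\text{on }\mathcal K. \tag{22}$$

We next bound $Z$. Put $L'=h_*-L$. By (21) and the recursion,
$$L'\le\frac{\log(2080k)}{\log(k/9)}L+C_k,\qquad\kappa_h\le(3/q)^{h_*-h}.$$
The total weight of an upper subtree is at most $(\ell_v+1)w_v(\ell_v)$ times the product of the total weights of its children. There are $k^{h_*+1-h}$ nodes of height $h$. Hence
$$\log Z\le C_kLk^{L'}+C_k\sum_{h=L+1}^{h_*}k^{h_*-h}\kappa_hq^h\le C_k\big(Lk^{L'}+3^{L'}k^{(L+L')/2}\big).$$
The coefficient of $L$ in the bound for $L'$ tends to $1$ as $k\to\infty$. Since $a>1/2$, we can fix $k$ so large that
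$$\log Z\le k^{2aL}=\varepsilon^{-a}\quad\text{for all large }L. \tag{23}$$

### Step 5. Resonance

The vector $\sqrt{\pi/Z}$ lies in $\ker\mathcal E$ and has overlap $Z^{-1/2}$ with $\emptyset$. By continuity, there is $x\in[\varepsilon Z^{-1/2},\varepsilon]$ such that $\varepsilon\|(\mathcal E+x)^{-1}\emptyset\|=1$. Put
$$E=-\varepsilon^2\langle\emptyset,(\mathcal E+x)^{-1}\emptyset\rangle\in[-\varepsilon,0],\qquad\Delta=E+x\in[-\varepsilon,\varepsilon].$$
Let $A_L$ be the occupation of the switch. Let $X_L$ flip the switch when all its successors are empty, and vanish otherwise. Both are single-site operators. Define
$$H_0=\mathcal E+\varepsilon M+\Delta A_L+\#\{\text{violated constraints}\},\qquad H_1=-M-X_L.$$
The all-empty vector $\Omega$ satisfies $H_0\Omega=0$. By (22), $H_0\ge1-\varepsilon\ge\frac12$ on $\Omega^\perp$.

Both operators preserve the legal subspace $\mathbb C\Omega\oplus\mathcal K$. On it,
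$$H_0+\varepsilon H_1=\begin{pmatrix}0&-\varepsilon\langle\emptyset|\\-\varepsilon|\emptyset\rangle&\mathcal E+\Delta\end{pmatrix}.$$
The unit vector $2^{-1/2}(\Omega+\varepsilon(\mathcal E+x)^{-1}\emptyset)$ is an eigenvector with eigenvalue $E$. By min–max, all other eigenvalues are at least $\Delta=E+x$.

Up to a phase, the return amplitude of $\Omega$ is therefore
$$\tfrac12+\sum_jp_je^{-iu\lambda_j},\qquad p_j\ge0,\quad\sum_jp_j=\tfrac12,\quad\lambda_j\ge x.$$
The mean of its squared modulus over $[0,16/x]$ is at most $\frac12+\frac1{16}$. So its modulus is at most $3/4$ at some time $u\le16/x$. By (23), $16/x\le\exp(\varepsilon^{-a})$ for large $L$.

Let $\psi$ be any legal unit vector with $\langle\psi,A_L\psi\rangle<1/100$. Its component in $\mathcal K$ has norm less than $1/10$. At the time $u$ just found, its overlap with $\Omega$ is at most $0.85$, so the expectation of $A_L$ exceeds $1/4$. Every switching protocol preserves legality. This proves the required property for the finite system.

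### Step 6. The infinite system and the consequences

Encode each qubit by one fermion in two modes. Extend all terms by zero when an involved pair has another particle number, and give each such pair energy one. Place the systems for all large $L$ in disjoint squares of a coordinate plane in $\mathbb Z^d$, and give every unused mode energy one. The resulting interactions are bounded, number-conserving and of finite range. Since the systems are decoupled, the product state satisfies (A2) with $g=1/2$. This proves the first part of Theorem 2.

Suppose that Theorem 1 held for $p=2$ with an exponent $\tilde a>1/2$. Take the example for some $a\in(1/2,\tilde a)$. Choose a Gevrey-2 function $f$ with $f=0$ for $t\le-1$ and $f=1$ for $t\ge0$. Apply the theorem to $H_0+\varepsilon f(t)H_1$, with $\varepsilon=\eta=\varepsilon_L$ and $t_0=-1$.

Properties 3 and 1 give $\Pi_{t_0}=\omega$ and $\Pi_t(A_L)=O(\varepsilon_L)$. The right side of (1) tends to zero uniformly for $0\le t/\eta\le\exp(\varepsilon_L^{-a})$. This contradicts the first part.

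For $\varepsilon=0$, use instead
$$H_0(t)=e^{i\phi(t)H_1}H_0e^{-i\phi(t)H_1},\qquad\phi(t)=\int_{-1}^tf.$$
Since $H_1$ is on-site, this family has finite range. With the rotated ground states, it satisfies (A1)–(A3) for $p=2$. Its evolution with $\eta=\varepsilon_L$ is the previous evolution in a rotating frame, and the rotated $A_L$ is still a single-site projection. The same contradiction follows. ∎
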